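# Partial vanishing theorems for the coarse index without uniform positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roe proved that the coarse index of a Dirac operator localizes near a set outside which the Weitzenböck curvature is uniformly positive. We remove the uniformity hypothesis by proving a localization theorem for every complete metric in the conformal class. We show that every complete spin manifold of positive scalar curvature is conformal to a complete manifold with invertible Dirac operator, however fast the curvature decays. We also determine exactly which decay rates give an index localized at a prescribed set $Z$: an associated Sturm–Liouville equation must be oscillatory. For spin manifolds it suffices that $\liminf d(\cdot,Z)^2\operatorname{scal}>(n-1)/n$, and this constant is sharp. The same condition gives the Gromov–Lawson relative index theorem for $L^2$-indices.

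## 1. Introduction

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\ge2$, and
$$D^2=\nabla^*\nabla+R$$
is the Weitzenböck formula of a generalized Dirac operator $D$ on a Clifford bundle $S$. We put $j=0$ if $S$ is graded and $j=1$ otherwise. We write $r(x)$ for the least eigenvalue of $R_x$, and $\nu=n/(n-1)$. For the spin Dirac operator, $r=\operatorname{scal}/4$.

The Roe algebra $C^*(M)$ is formed on $L^2(M;S)$. Its ideal $C^*(Z\subseteq M)$ is the closure of the locally compact, finite propagation operators supported near $Z$. This ideal has the same $K$-theory as $C^*(Z)$.

### 1.1. Previous results

**Theorem (Roe [Ro, Theorem 2.4]).** *If $R\ge a^2>0$ outside $Z$, then the coarse index of $D$ lifts to a localized index in $K_j(C^*(Z\subseteq M))$.*

For compact $Z$ this is the Fredholm index of Gromov and Lawson [GL]. There are now versions with $C^*$-algebra coefficients [HPS], with group actions [XY, GHM, BE], for secondary invariants [PS, Z1], for relative indices [EW], and for manifolds with boundary [Ly]. All of them assume a uniform positive lower bound, for $R$ or for $D^2$, away from $Z$. Wright [Wr] obtains vanishing in a finer coarse structure when $\operatorname{scal}\to\infty$.

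For curvature that is not uniformly positive, the closest results I know are the following.

* Callias operators give obstructions and decay estimates from the indices of compact submanifolds (Cecchini [Ce], Zeidler [Z2], and [CZ]).
* Carron [Ca] treats operators that are non-parabolic at infinity, which includes the case $R\ge0$ outside a compact set. He proves that the $L^2$-kernel is finite-dimensional, and proves a relative index theorem for an *extended* index. That index can differ from the $L^2$-index.
* Wang and Zhu [WZ], following Chen [Ch], prove that if $n\ge3$, $\operatorname{scal}>0$ everywhere and $\liminf d(\cdot,o)^2\operatorname{scal}>(n-1)/n$ for a point $o$, then $M$ carries another complete metric of uniformly positive scalar curvature.

None of these gives a localized coarse index. To my knowledge Theorems A–D below are new, apart from the finite-dimensionality statement in Theorem D.

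### 1.2. Weights and hulls

A **weight** is a smooth function $\kappa>0$ such that $\kappa^2g$ is complete. No condition is imposed on its derivatives. Write $M_\kappa=(M,\kappa^2g)$, with distance $d_\kappa$, and put
$$D_\kappa=\kappa^{-1/2}D\kappa^{-1/2}\quad\text{on }L^2(M,g;S).$$
By conformal covariance, multiplication by $\kappa^{-n/2}$ identifies $D_\kappa$ unitarily with the Dirac operator of $M_\kappa$. Its coarse index
$$\operatorname{Ind}(D_\kappa)\in K_j(C^*(M_\kappa))$$
is the image of the $K$-homology class $[D]$ under the assembly map of $M_\kappa$; see [HR, Chapters 10–12]. This description also defines the coarse index for a continuous complete metric.

A **potential bound** is a continuous function $V:M\to\mathbb R$ with
$$\|Du\|^2\ge\int V|u|^2\qquad(u\in C_c^\infty(M;S)).$$
For $1\le\lambda\le\nu$, write $\|Du\|^2=\lambda\|Du\|^2-(\lambda-1)\|Du\|^2$ and use $|Du|^2\le n|\nabla u|^2$. This gives the Friedrich-type inequality
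$$\|Du\|^2\ge\bigl(n-\lambda(n-1)\bigr)\|\nabla u\|^2+\lambda\int r|u|^2.\tag{1}$$
So $\lambda r$ is a potential bound for every such $\lambda$.

For a piecewise smooth unit-speed path $\gamma:[0,L]\to M$, with $L\ge0$, consider the Riccati equation
$$z_\gamma'=-z_\gamma^2-V\circ\gamma,\qquad z_\gamma(0)=0.$$
Define
$$m(x)=\sup\{z_\gamma(L):\ \gamma(L)=x,\ z_\gamma\text{ exists on }[0,L]\}.\tag{2}$$
The path of length zero shows that $m\ge0$. The **hull** of $V$ is the closed set
$$H(V)=\operatorname{supp}m.$$
It contains $\{V<0\}$, and it is empty if $V\ge0$.

### 1.3. Results

**Theorem A (localization).** *Let $V$ be a potential bound, $\kappa$ a weight and $a>0$. Let $Y\supseteq H(V)$ be a closed set with $V\ge a^2\kappa^2$ on $M\setminus Y$. Then*
$$\|D_\kappa u\|\ge a\|u\|\qquad(u\in C_c^\infty(M\setminus Y;S)),\tag{3}$$
*and $f(D_\kappa)\in C^*(Y\subseteq M_\kappa)$ for all $f\in C_c(-a,a)$. Consequently $\operatorname{Ind}(D_\kappa)$ lifts to a localized index*
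$$\operatorname{Ind}_Y(D_\kappa)\in K_j(C^*(Y\subseteq M_\kappa)).$$

Roe's theorem is the case $\kappa=1$: if $V\ge a^2$ outside $Z$, then $H(V)$ lies within distance $\pi/(2a)$ of $Z$, by Lemma 2.2.

As another example, let $M$ be spin with $\operatorname{scal}>0$, and suppose $\operatorname{scal}\cdot g$ is complete. Then the square of the Dirac operator of $\operatorname{scal}\cdot g$ is at least $n/(4(n-1))$. The round sphere attains this bound.

The next theorem needs no hypothesis on the rate of decay.

**Theorem B (arbitrary decay).** *Let $1\le\lambda<\nu$, and suppose that $r>0$ at some point outside $H(\lambda r)$. Then there is a weight $\kappa$, depending only on $(M,g)$, $r$ and $\lambda$, for which the conclusions of Theorem A hold with $Y=H(\lambda r)$ and $a=1$.*

*In particular, if $R\ge0$ everywhere and $R>0$ at one point, then $D_\kappa$ is invertible and $\operatorname{Ind}(D_\kappa)=0$.*

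This cannot be obtained by passing to a metric of uniformly positive scalar curvature. For $n\ge3$, the manifold $\mathbb R^2\times T^{n-2}$ has complete metrics of positive scalar curvature, but none of uniformly positive scalar curvature (see [Ch, §1]).

We now fix a nonempty closed set $Z$ and put $\rho=d(\cdot,Z)$. A **profile** is a continuous function $q:[0,\infty)\to(0,\infty)$ with $\int_0^\infty\sqrt q=\infty$. It is **oscillatory** if the solutions of $y''+qy=0$ have arbitrarily large zeros. Consider the hypothesis
$$\nu r\ge q(\rho)\quad\text{wherever $\rho$ is sufficiently large.}\tag{$P_q$}$$
Nothing is assumed about the curvature near $Z$.

**Theorem C (the sharp decay criterion).** *Let $q$ be a profile.*

1. *Suppose that $q$ is oscillatory and $(P_q)$ holds. Then there is a localized index*
$$\operatorname{Ind}_Z(D)\in K_j(C^*(Z\subseteq M)),$$
*in the same group as Roe's, which maps to the coarse index of $D$ for the metric $q(\rho)g$. It is independent of $q$. It equals Roe's class when $R$ is uniformly positive outside $Z$.*

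2. *Suppose that $q$ is not oscillatory. Then in each dimension $n\ge2$ there are a spin manifold $M$ and a set $Z$ satisfying $(P_q)$ such that the coarse index for $q(\rho)g$ does not come from $K_*(C^*(Z))$.*

3. *Suppose that $p=q^{-1/2}$ is smooth with $|p'|+|pp''|$ bounded. Let $k>0$ be continuous with $k^2/q\to\infty$. Then for each $n\ge3$ there is a complete metric $g$ on $\mathbb R^n$ satisfying $(P_q)$ with $Z=\{0\}$, such that the coarse index of the spin Dirac operator for $k(\rho)^2g$ does not come from $K_*(C^*(Z))$.*

The profile $c(1+t)^{-2}$ is oscillatory exactly when $c>1/4$. So on a spin manifold the localized index exists as soon as
$$\liminf_{\rho\to\infty}\rho^2\operatorname{scal}>\frac{n-1}{n},$$
and localization can fail when equality holds. Part 1 also covers borderline profiles, such as $\frac1{4t^2}+\frac{c}{(t\log t)^2}$ for large $t$, with $c>1/4$.

Part 2 shows that the hull in Theorem A cannot be replaced by $\{V\le0\}$. Part 3 applies to $q=c(1+t)^{-\beta}$ for $0\le\beta\le2$, and shows that the metric $q(\rho)g$ has the optimal order of growth. For $\beta>0$ we may take $k=1$, so a change of coarse structure is unavoidable.

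**Theorem D (the $L^2$-index).** *Let $D$ be graded and satisfy $(P_q)$, with $Z$ compact and $q$ oscillatory. Then $\ker_{L^2}D$ is finite-dimensional, and*
$$\operatorname{Ind}_Z(D)=\operatorname{ind}_{L^2}D:=\dim\ker_{L^2}D^+-\dim\ker_{L^2}D^-.$$
*If two such operators $D_1,D_2$, together with their metrics and Clifford bundles, agree outside compact sets $K_1,K_2$, then*
$$\operatorname{ind}_{L^2}D_1-\operatorname{ind}_{L^2}D_2=\int_{K_1}\alpha(D_1)-\int_{K_2}\alpha(D_2),\tag{4}$$
*where $\alpha$ is the Atiyah–Singer density. For every non-oscillatory profile $q$, formula (4) fails for some pair of operators on surfaces satisfying $(P_q)$.*

Here $D$ need not be Fredholm. Section 8 adds $C^*$-algebra coefficients and group actions.

### 1.4. Method and sources

We do not use the Weitzenböck formula for $\kappa^2g$, whose curvature is uncontrolled. We add to $D$ the mass term (2), which absorbs the negative curvature, and take the operator square root of the resulting inequality.

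Mass terms satisfying a Riccati inequality come from work on Gromov's band-width problem [Z2, CZ]. Metrics of the form $Vg$ are due to Agmon. Lemma 5.1 adapts the supersolution construction of Hardy weights by Devyver, Fraas and Pinchover [DFP]. The passage from (3) to a localized index is Roe's, although we give a different proof.

## 2. The hull

In this section $V$ is any continuous function.

**Lemma 2.1.** *The function $m$ is finite and locally Lipschitz, and*
$$|dm|\le m^2+V\quad\text{almost everywhere.}$$

*Proof.* Let $K$ be compact. Choose $b>0$ with $V\ge-b^2$ on the closed $1$-neighbourhood of $K$. If $\gamma$ ends in $K$, then
$$z_\gamma'\le b^2-z_\gamma^2\quad\text{on }[\max(0,L-1),L].$$
If $L\le1$, comparison with the constant solution $b$ gives $z_\gamma(L)\le b$. If $L>1$, comparison with $b\coth(b(t-L+1))$ gives $z_\gamma(L)\le b\coth b$. Thus $m$ is locally bounded.

Let $\sigma$ be a minimizing geodesic of length $\ell$ from $x$ to $x'$. Let $z$ solve $z'=-z^2-V\circ\sigma$ with $z(0)=m(x)$. For $x$ in a compact set and $\ell$ uniformly small, $z$ exists on $[0,\ell]$.

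Append $\sigma$ to paths that almost attain the supremum defining $m(x)$. Continuous dependence on the initial value gives
$$m(x')\ge z(\ell)=m(x)-\ell\bigl(m(x)^2+V(x)\bigr)+o(\ell),$$
uniformly on compact sets. Exchanging $x$ and $x'$ shows that $m$ is locally Lipschitz. At a point of differentiability we obtain $dm(e)\ge-(m^2+V)$ for every unit vector $e$, which is the assertion. ∎

**Lemma 2.2.** *Let $\rho=d(\cdot,Z)$ and $0\le t_1<t_2$. Let $q\ge0$ be continuous on $[t_1,t_2]$. Suppose that $V\ge q(\rho)$ on $\{t_1<\rho\le t_2\}$ and $V\ge0$ on $\{\rho>t_2\}$. Suppose also that $y''+qy=0$ has a solution with*
$$y(t_1)=0,\qquad y>0\text{ on }(t_1,t_2],\qquad y'(t_2)=0.$$
*Then $H(V)\subseteq\{\rho\le t_2\}$.*

*Proof.* Put $h=y'/y$ on $(t_1,t_2]$ and $h=0$ on $[t_2,\infty)$. Since $y$ is concave, $h\ge0$. Also $h'=-h^2-q$ on $(t_1,t_2)$, and $h(t)\to\infty$ as $t\downarrow t_1$.

Suppose that $\rho(\gamma(L))>t_2$ and that $z=z_\gamma$ exists on $[0,L]$ with $z(L)>0$. Let $s_0$ be the infimum of those $s$ for which $\rho\circ\gamma>t_1$ on $[s,L]$. On $(s_0,L]$ the function $\mu=h\circ\rho\circ\gamma$ is locally Lipschitz, and $|\mu'|\le\mu^2+V\circ\gamma$ almost everywhere. Hence
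$$(z-\mu)'\le-(z+\mu)(z-\mu).$$
Since $(z-\mu)(L)>0$, an integrating factor shows that $z>\mu$ on $(s_0,L]$.

If $\rho(\gamma(s_0))=t_1$, then $\mu\to\infty$ at $s_0$, contradicting the boundedness of $z$. Otherwise $s_0=0$, the integrating factor is defined on all of $[0,L]$, and we get $0=z(0)>\mu(0)\ge0$. Both cases are impossible, so $m=0$ on $\{\rho>t_2\}$. ∎

Taking $t_1=0$, $q=a^2$ and $y=\sin at$ gives the bound $\pi/(2a)$ quoted after Theorem A.

## 3. The weighted estimate

Let $m$ be a real, locally Lipschitz function. On $C_c^\infty(M;S\oplus S)$ define
$$B=\begin{pmatrix}m&D\\D&-m\end{pmatrix}.$$

**Lemma 3.1.** *The operator $B$ is essentially self-adjoint. For $v=(v_1,v_2)\in C_c^\infty$,*
$$\|Bv\|^2\ge\|Dv_1\|^2+\|Dv_2\|^2+\int(m^2-|dm|)|v|^2.\tag{5}$$

*Proof.* The cross terms in $\|Bv\|^2$ are
$$2\operatorname{Re}\bigl(\langle mv_1,Dv_2\rangle-\langle Dv_1,mv_2\rangle\bigr)=2\operatorname{Re}\langle c(dm)v_1,v_2\rangle\ge-\int|dm|\,|v|^2,$$
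where $c$ is Clifford multiplication. This proves (5).

Let $B_0$ be the operator with $m=0$. It is essentially self-adjoint because $g$ is complete. Let $\xi\in\operatorname{dom}B^*$ and $\zeta\in C_c^\infty(M)$. Then $\zeta\xi\in\operatorname{dom}B^*$ and
$$B^*(\zeta\xi)=\zeta B^*\xi+[B_0,\zeta]\xi.$$
Since $m$ is locally bounded, $\zeta\xi$ lies in $\operatorname{dom}B_0^*=\operatorname{dom}\overline{B_0}$. It is therefore a limit, in the graph norm of $B_0$, of smooth sections supported in a fixed compact set. Hence $\zeta\xi\in\operatorname{dom}\overline B$.

By completeness we may let $\zeta\to1$ with $0\le\zeta\le1$ and $\sup|d\zeta|\to0$. This gives $\xi\in\operatorname{dom}\overline B$. ∎

From now on $B$ denotes the closure.

**Proposition 3.2.** *Let $\Omega\subseteq M$ be open and let $w:\Omega\to(0,\infty)$ be continuous. Suppose that*
$$\|Bv\|^2\ge\int_\Omega w^2|v|^2\qquad(v\in C_c^\infty(M;S\oplus S)).\tag{6}$$
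*If $v\in\operatorname{dom}B$ and $Bv$ has compact support in $\Omega$, then*
$$\int_\Omega w|v|^2\le\int_\Omega w^{-1}|Bv|^2.\tag{7}$$
*In particular, if $m=0$ on $\Omega$ and $w=a\kappa$, then $\|D_\kappa u\|\ge a\|u\|$ for all $u\in C_c^\infty(\Omega;S)$.*

*Proof.* Extend $w$ by zero. By Fatou's lemma, (6) holds on $\operatorname{dom}B$. The bounded multiplication operator $w_N=\min(w,N)$ therefore satisfies $w_N^2\le B^2$ as quadratic forms. The square root is operator monotone (the Löwner–Heinz inequality [He]), so $w_N\le|B|$. Letting $N\to\infty$ gives
$$\int w|\xi|^2\le\langle|B|\xi,\xi\rangle\qquad(\xi\in\operatorname{dom}B).\tag{8}$$

Write $|B|=FB$, where $F=\operatorname{sign}(B)$ with $\operatorname{sign}(0)=1$. The operator $F$ is a self-adjoint unitary commuting with $B$. Put $E=\langle|B|v,v\rangle$. The Cauchy–Schwarz inequality and (8), applied to $Fv$, give
$$E=\langle Bv,Fv\rangle\le\Bigl(\int_\Omega w^{-1}|Bv|^2\Bigr)^{1/2}\Bigl(\int w|Fv|^2\Bigr)^{1/2}\le\Bigl(\int_\Omega w^{-1}|Bv|^2\Bigr)^{1/2}E^{1/2}.$$
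Thus $E\le\int_\Omega w^{-1}|Bv|^2$. Applying (8) to $v$ proves (7).

For the last assertion take $v=(\kappa^{-1/2}u,0)$. Then $Bv=(0,\kappa^{1/2}D_\kappa u)$, and (7) reads $a\|u\|^2\le a^{-1}\|D_\kappa u\|^2$. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Suppose that $T=D_\kappa$ satisfies (3), with $Y$ closed. Let $0<b<a$. Let $\psi:M\to[0,1]$ be $\delta$-Lipschitz for $d_\kappa$, with support in $M\setminus Y$. Then every continuous $f$ supported in $[-b,b]$ satisfies*
$$\|\psi f(T)\|\le\frac{\delta}{a-b}\,\|f\|_\infty.\tag{9}$$
*Moreover $f(T)\in C^*(Y\subseteq M_\kappa)$. If $Y=\emptyset$, then $f(T)=0$.*

*Proof.* By mollification, (3) holds for Lipschitz sections with compact support in $M\setminus Y$. Since $\|[T,\psi]\|\le\delta$, we obtain
$$a\|\psi\xi\|\le\|\psi T\xi\|+\delta\|\xi\|$$
for $\xi\in C_c^\infty$, and hence for $\xi\in\operatorname{dom}T$.

Let $N$ be the supremum of $\|\psi f(T)\|$ over all continuous $f$ supported in $[-b,b]$ with $\|f\|_\infty\le1$. If $f$ belongs to this class, so does $t\mapsto tf(t)/b$. Apply the last inequality to $f(T)\xi$ and take suprema. This gives $aN\le bN+\delta$, which is (9).

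If $Y=\emptyset$, take $\psi=1$ and $\delta=0$. Otherwise take
$$\psi_\ell=\min\bigl(1,\max(0,\ell^{-1}d_\kappa(\cdot,Y)-1)\bigr),\qquad\delta=1/\ell.$$
We have $f(T)\in C^*(M_\kappa)$ by [Ro, Lemma 2.1]. So $(1-\psi_\ell)f(T)(1-\psi_\ell)$ lies in $C^*(Y\subseteq M_\kappa)$. By (9) and its adjoint, these operators converge to $f(T)$ as $\ell\to\infty$. ∎

*Proof of Theorem A.* Form $B$ with the function $m$ of (2). By (5),
$$\|Bv\|^2\ge\int(V+m^2-|dm|)|v|^2.$$
The coefficient is nonnegative almost everywhere, by Lemma 2.1. On $\Omega=M\setminus Y$ we have $m=0$, so there it equals $V\ge a^2\kappa^2$. Thus (6) holds with $w=a\kappa$. Proposition 3.2 gives (3), and Lemma 4.1 gives
$$f(D_\kappa)\in J:=C^*(Y\subseteq M_\kappa)\qquad(f\in C_c(-a,a)).$$

Now follow Roe's construction. Choose a normalizing function $\chi$ equal to $\operatorname{sign}$ outside a compact subset of $(-a,a)$. Let $D^*(M_\kappa)$ be the closure of the pseudolocal, finite propagation operators. Then $\chi(D_\kappa)\in D^*(M_\kappa)$ is an involution modulo $J$. Define
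$$\operatorname{Ind}_Y(D_\kappa)=\partial[\chi(D_\kappa)]\in K_j(J).$$
Two choices of $\chi$ give operators differing by an element of $J$, so the class is well defined. By naturality of the boundary map it maps to $\operatorname{Ind}(D_\kappa)$. ∎

We will use the standard explicit representative of this class. Put
$$U=-\exp\bigl(i\pi\chi(D_\kappa)\bigr)\in1+J.\tag{10}$$
Up to a universal sign, the index is $[U]$ in the ungraded case. In the graded case, with grading $\tau$, it is the difference class of the projections $(1+\tau)/2$ and $(1+\tau U)/2$. In particular, the index is constant along any family for which $U$ is norm continuous in $1+J$.

## 5. Proof of Theorem B

**Lemma 5.1.** *Let $P\in C_c^\infty(M)$ be nonnegative and not identically zero. There is a weight $\kappa$ such that*
$$Q(\varphi):=\int\bigl(|d\varphi|^2+P\varphi^2\bigr)\ge\int\kappa^2\varphi^2$$
*for all real, compactly supported Lipschitz functions $\varphi$.*

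*Proof.* If $M$ is compact, a small constant works. Otherwise exhaust $M$ by connected, relatively compact smooth domains $\Omega_1\Subset\Omega_2\Subset\cdots$ containing $\operatorname{supp}P$. Put $\mathcal L=d^*d+P$.

*Step 1: a strictly positive lower bound.* The first Neumann eigenvalue of $\mathcal L$ on $\Omega_i$ is positive, so $\int_{\Omega_i}\varphi^2\le C_iQ(\varphi)$. Sum these inequalities with coefficients $2^{-i}C_i^{-1}$ and take a continuous positive minorant. This gives a continuous $W_0>0$ with $Q(\varphi)\ge\int W_0\varphi^2$.

*Step 2: two supersolutions with proper ratio.* Let $u_i$ solve $\mathcal Lu_i=P$ on $\Omega_i$, with zero boundary values. Since $\mathcal L1=P$, the maximum principle gives $0<u_i\le u_{i+1}\le1$ on $\Omega_i$. By elliptic estimates, $u_i$ converges in $C^\infty_{\rm loc}$ to a function $u>0$ with $\mathcal Lu=P$.

Put $h_i=1-u_i/u$. This function takes values in $[0,1]$, equals $1$ on $\partial\Omega_i$, and satisfies $\mathcal L(uh_i)=0$. Choose a smooth concave function $\theta:[0,1]\to[0,1]$ with $\theta(0)=0$ and $\theta=1$ on $[1/2,1]$. Define
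$$s_i=u\,\theta(h_i)\ \text{ on }\Omega_i,\qquad s_i=u\ \text{ outside }\Omega_i.$$
This is a smooth function on $M$. Outside $\Omega_i$ we have $\mathcal Ls_i=P\ge0$. On $\Omega_i$, concavity gives
$$\mathcal Ls_i=\bigl(\theta(h_i)-h_i\theta'(h_i)\bigr)P-u\,\theta''(h_i)|dh_i|^2\ge0.$$

Since $s_i\to0$ in $C^2_{\rm loc}$, we may pass to a subsequence, and renumber, so that $\tilde u=u+\sum_is_i$ converges in $C^2_{\rm loc}$. Then $\mathcal L\tilde u\ge0$, and $\tilde u/u\ge i+1$ outside $\Omega_i$. Hence $G=\log(\tilde u/u)$ is proper.

*Step 3: the weight.* The function $\sigma=\sqrt{u\tilde u}$ satisfies
$$\frac{\mathcal L\sigma}{\sigma}=\frac12\Bigl(\frac{\mathcal Lu}{u}+\frac{\mathcal L\tilde u}{\tilde u}\Bigr)+\frac14|dG|^2\ge\frac14|dG|^2.$$
Integration by parts gives
$$Q(\varphi)=\int\sigma^2|d(\varphi/\sigma)|^2+\int\frac{\mathcal L\sigma}{\sigma}\varphi^2\ge\frac14\int|dG|^2\varphi^2.$$
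Thus $Q(\varphi)\ge\int W\varphi^2$ for the positive continuous function $W=\frac12W_0+\frac18|dG|^2$.

Choose a smooth $\kappa>0$ with $W/2\le\kappa^2\le W$. Then $|dG|\le4\kappa$, so the proper function $G$ is Lipschitz for $\kappa^2g$. Therefore $\kappa^2g$ is complete. ∎

*Proof of Theorem B.* Let $V=\lambda r$, let $m$ be given by (2), and put $\varepsilon=n-\lambda(n-1)>0$. By (1) and (5),
$$\|Bv\|^2\ge\varepsilon\|\nabla v\|^2+\int(V+m^2-|dm|)|v|^2.$$
The coefficient in the last integral is nonnegative almost everywhere. Outside $H(V)$ it equals $\lambda r$, which is positive at some point there. So it is bounded below by $\varepsilon P$ for some $P$ as in Lemma 5.1.

Let $\kappa_0$ be the weight supplied by that lemma. Kato's inequality $|d|v||\le|\nabla v|$ gives
$$\|Bv\|^2\ge\varepsilon\,Q(|v|)\ge\varepsilon\int\kappa_0^2|v|^2.$$
Apply Proposition 3.2 with $\Omega=M\setminus H(V)$ and $w=\kappa:=\sqrt\varepsilon\,\kappa_0$. This proves (3) with $a=1$, and the remaining conclusions follow as in Section 4. If $R\ge0$, the hull is empty, and (3) says that $D_\kappa$ is invertible. ∎

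## 6. Proof of Theorem C

### 6.1. Existence of the localized index

Let $q$ be oscillatory and assume $(P_q)$. Put $V=\nu r$ and $N_t=\{\rho\le t\}$.

Choose $t_1$ with $V\ge q(\rho)$ outside $N_{t_1}$. The solution of $y''+qy=0$ with $y(t_1)=0$ and $y'(t_1)=1$ has a further zero. It therefore has a first critical point $t_2>t_1$. By Lemma 2.2,
$$H(V)\subseteq N_{t_2}.$$

Call a smooth function $\kappa>0$ **admissible** if both of the following hold:

* $C^{-1}k(\rho)\le\kappa\le Ck(\rho)$ for some $C$ and some continuous $k:[0,\infty)\to(0,\infty)$ with $\int_0^\infty k=\infty$;
* $V\ge a^2\kappa^2$ outside some $N_t$, for some $a>0$.

Any smooth function within a bounded factor of $\sqrt{q(\rho)}$ is admissible. If $R$ is uniformly positive outside $Z$, then so is $\kappa=1$.

Let $\kappa$ be admissible and put $K(t)=\int_0^tk$. Since $\rho$ is $1$-Lipschitz,
$$d_\kappa(x,x')\ge C^{-1}\bigl|K(\rho(x))-K(\rho(x'))\bigr|.\tag{11}$$
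A minimizing geodesic to $Z$ gives $d_\kappa(x,Z)\le CK(\rho(x))$. Thus a set lies within bounded distance of $Z$ for $d$ if and only if it does so for $d_\kappa$.

A path that starts in $N_t$ and has bounded length in either metric stays in some $N_{t'}$. On $N_{t'}$ the function $\kappa$ is bounded above and away from zero. Hence $\kappa^2g$ is complete, and $d$ and $d_\kappa$ induce the same coarse structure on every $N_t$. It follows that
$$C^*(N_t\subseteq M_\kappa)=C^*(Z\subseteq M)=:J$$
as algebras of operators on $L^2(M,g;S)$.

Theorem A, with $Y=N_t$ and $t$ large, now gives a class in $K_j(J)$ that maps to $\operatorname{Ind}(D_\kappa)$. To prove part 1 it remains to show that this class does not depend on the admissible weight.

### 6.2. Independence of the weight

Let $\kappa_0,\kappa_1$ be admissible. For $0\le s\le1$ put $\kappa_s=(1-s)\kappa_0+s\kappa_1$ and $T_s=D_{\kappa_s}$. These weights are admissible, with $k_s=(1-s)k_0+sk_1$ and with common $C$, $a$ and $Y$. By (10), it suffices to prove that $s\mapsto f(T_s)$ is norm continuous for $f\in C_c(-a,a)$.

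Let $\Pi_t$ be multiplication by the indicator function of $N_t$. By (11), $d_{\kappa_s}(Y,M\setminus N_t)\to\infty$ as $t\to\infty$, uniformly in $s$. So (9) gives
$$\sup_s\|f(T_s)(1-\Pi_t)\|\longrightarrow0\qquad(t\to\infty).$$
It is therefore enough to show that $s\mapsto f(T_s)\Pi_t$ is norm continuous for fixed $t$ and every $f\in C_0(\mathbb R)$. By density we may assume $\hat f\in C_c^\infty(\mathbb R)$.

By finite propagation speed and (11), the operator $f(T_s)\Pi_t$ then depends only on the restriction of $\kappa_s$ to some $N_{t'}$, with $t'$ independent of $s$. So we may replace $\kappa_1$ by $\eta\kappa_1+(1-\eta)\kappa_0$, where $\eta:M\to[0,1]$ is smooth, equals $1$ on $N_{t'+1}$ and vanishes outside $N_{t'+2}$.

Now $\kappa_1/\kappa_0$ is bounded above and away from zero. Consequently $\beta=(\kappa_s/\kappa_{s_0})^{1/2}$ tends to $1$ uniformly as $s\to s_0$. Since $T_s=\beta^{-1}T_{s_0}\beta^{-1}$,
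$$(T_s\pm i)^{-1}=\beta\,(T_{s_0}\pm i\beta^2)^{-1}\beta\longrightarrow(T_{s_0}\pm i)^{-1}$$
in norm. Hence $f(T_s)\to f(T_{s_0})$ in norm. This proves part 1. ∎

### 6.3. Sharpness

We use the following standard criterion.

**Lemma 6.1.** *Let $M$ be $\mathbb R^n$ with a complete continuous Riemannian metric. Let $\Phi$ be a proper Lipschitz map from $M$ to Euclidean $\mathbb R^n$ that is properly homotopic to the identity. If $\Phi(Z)$ lies in a half-space, then the coarse index of the spin Dirac operator of $M$ does not come from $K_*(C^*(Z\subseteq M))$.*

*Proof.* The class $[D]$ is the $K$-homology fundamental class, which is independent of the metric. By proper homotopy invariance and naturality of assembly, $\Phi_*\operatorname{Ind}(D)$ is the Euclidean coarse index. That index generates $K_n(C^*(\mathbb R^n))\cong\mathbb Z$. On the other hand, the Roe algebra of a half-space has zero $K$-theory, so $\Phi_*$ annihilates every class coming from $Z$. For these facts see [HR, Chapters 6, 11, 12]. ∎

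*Proof of part 2.* Since $q$ is not oscillatory, $y''+qy=0$ has two linearly independent solutions $y_1,y_2$ that are positive for large $t$. There $y_0=\sqrt{y_1y_2}$ satisfies
$$-\frac{y_0''}{y_0}=q+\frac14\Bigl(\frac{y_1'}{y_1}-\frac{y_2'}{y_2}\Bigr)^2>q.$$
Approximate $y_0$ in the fine $C^2$ topology and extend. This gives a smooth, positive, even function $y$ on $\mathbb R$ with
$$-y''(t)/y(t)\ge q(|t|)\quad\text{for large }|t|.\tag{12}$$

On $\mathbb R^n$, with coordinates $x_0=t,x_1,\dots,x_{n-1}$, put
$$g=dt^2+y(t)^{4/n}(dx_1^2+\dots+dx_{n-1}^2),\qquad Z=\{t=0\}.$$
This metric is complete, and $\rho=|t|$. With $f=y^{2/n}$, the warped product formula gives
$$\operatorname{scal}=-2(n-1)\frac{f''}f-(n-1)(n-2)\frac{f'^2}{f^2}=-\frac{4(n-1)}n\,\frac{y''}y.$$
So $\nu r=-y''/y$, and $(P_q)$ holds.

Let $\delta_i$ be the signed distance to $\{x_i=0\}$ in the metric $q(\rho)g$. The map $\Phi=(\delta_0,\dots,\delta_{n-1})$ is Lipschitz for that metric and sends $Z$ into a hyperplane.

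We check that the homotopy $\Phi_s=(1-s)\Phi+s\,\mathrm{id}$ is proper. Since $\delta_i$ and $x_i$ have the same sign, a bound $|\Phi_s(x)|\le C$ implies $\min(|\delta_i(x)|,|x_i|)\le C$ for each $i$. For $i=0$ this bounds $t$, because $|\delta_0|=\int_0^{|t|}\sqrt q$. Paths from $x$ of $q(\rho)g$-length at most $C+1$ then stay in a fixed slab. On that slab the metric is bi-Lipschitz to the Euclidean one, so the other coordinates of $x$ are bounded too. Lemma 6.1 now applies. ∎

*Proof of part 3.* Let $g=dt^2+f(t)^2g_{S^{n-1}}$, where $f$ is smooth and positive for $t>0$, with $f(t)=t$ near $0$ and $f=\varepsilon p$ for $t\ge1$. For $t\ge1$,
$$\operatorname{scal}=\bigl[(n-1)(n-2)(\varepsilon^{-2}-p'^2)-2(n-1)pp''\bigr]\,q.$$
Since $n\ge3$, hypothesis $(P_q)$ holds for small $\varepsilon$.

Both $K(t)=\int_0^tk$ and $k(t)f(t)$ tend to infinity. Put
$$h(t)=\inf_{s\ge0}\bigl(k(s)f(s)+|K(t)-K(s)|\bigr).$$
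Then $0\le h\le kf$, $|h'|\le k$ almost everywhere, and $h(t)\to\infty$. So $\Phi(t,\theta)=h(t)\theta$ is $1$-Lipschitz for $k(t)^2g$. The linear homotopy from $\Phi$ to the identity is proper, and $\Phi(Z)=\{0\}$. Lemma 6.1 applies. ∎

## 7. Proof of Theorem D

**The kernel.** Put $V=\nu r$. By §6.1, the hull $H(V)$ is compact, and there is an admissible weight $\kappa$. After multiplying $\kappa$ by a constant, we have $V\ge\kappa^2$ outside a compact set $Y\supseteq H(V)$. The following identification of kernels applies to any weight with this property.

The ideal $C^*(Y\subseteq M_\kappa)$ consists of the compact operators. By Theorem A, $D_\kappa$ is Fredholm, and its localized index is its Fredholm index. Its kernel consists of the sections $\kappa^{1/2}u$ with $Du=0$ and $\int\kappa|u|^2<\infty$. So it suffices to prove, for smooth $u$ with $Du=0$, that
$$u\in L^2\iff\int\kappa|u|^2<\infty.\tag{13}$$

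Let $B$ be as in the proof of Theorem A. Then (6) holds on $\operatorname{dom}B$, with $\Omega=M\setminus Y$ and $w=\kappa$. By (8) and the compactness of $Y$, every $\xi\in\operatorname{dom}B$ satisfies $\int\kappa|\xi|^2<\infty$.

Choose a smooth function $\varphi$ that vanishes near $Y$ and equals $1$ outside a compact set. Put $v=(\varphi u,0)$. As a distribution,
$$Bv=h:=(0,c(d\varphi)u)\in C_c^\infty(\Omega;S\oplus S).$$
If $u\in L^2$, then $v\in\operatorname{dom}B^*=\operatorname{dom}B$. This proves the forward implication in (13).

Conversely, suppose that $\int\kappa|u|^2<\infty$. By (6), $|\langle\xi,h\rangle|\le C\|B\xi\|$ for $\xi\in\operatorname{dom}B$. The Riesz representation theorem and self-adjointness give $\xi_0\in\operatorname{dom}B$ with $B\xi_0=h$. Then $\eta=v-\xi_0$ satisfies $B\eta=0$ as a distribution, and $\int\kappa|\eta|^2<\infty$.

Since $\kappa^2g$ is complete, there are cutoffs $\zeta_i\in C_c^\infty(M)$ that equal $1$ near $Y$, tend to $1$ pointwise, and satisfy $|d\zeta_i|_g\le\kappa/i$. The section $B(\zeta_i\eta)$ has pointwise norm $|d\zeta_i||\eta|$ and compact support in $\Omega$. In particular $\zeta_i\eta\in\operatorname{dom}B$, and (7) gives
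$$\int_\Omega\kappa|\zeta_i\eta|^2\le i^{-2}\int\kappa|\eta|^2\longrightarrow0.$$
Thus $v=\xi_0$ on $\Omega$, and $u\in L^2$. This proves (13).

**The relative index.** Choose a weight $\kappa_1$ as above for $D_1$, and modify it on a compact set so that it equals $1$ near $K_1$. Define $\kappa_2$ to be $1$ on $K_2$ and to agree with $\kappa_1$ elsewhere, under the given identification. Then $\nu r_2\ge\kappa_2^2$ outside a compact set. The hull of $\nu r_2$ is compact by §6.1. So, by the first part, each $(D_i)_{\kappa_i}$ is Fredholm with index $\operatorname{ind}_{L^2}D_i$.

We now use the relative index theorem in the following form [BB, Theorem 1.21]: if two Fredholm Dirac-type operators on complete manifolds agree outside compact sets $K_1,K_2$, then their indices differ by the difference of the integrals of their index densities over $K_1$ and $K_2$. Since $(D_i)_{\kappa_i}=D_i$ near $K_i$, this gives (4).

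**Failure without oscillation.** Take $y$ as in (12). Give $\mathbb R\times S^1$ the metric $dt^2+y(t)^2d\theta^2$ and the periodic spin structure. Twist the spin Dirac operator by the connection $d+iA(t)\,d\theta$, where $A$ is constant on each end. Then $(P_q)$ holds with $Z=\{t=0\}$.

Conjugate by $y^{1/2}$ and expand in the Fourier modes $e^{i\ell\theta}$, $\ell\in\mathbb Z$. The equations for a harmonic spinor become
$$\Bigl(\pm\partial_t+\frac{\ell+A(t)}{y(t)}\Bigr)u_\ell=0,\qquad u_\ell\in L^2(\mathbb R,dt).$$
A nonzero solution can be square integrable only if $\ell+A$ has strictly opposite signs on the two ends.

Take $A_1=0$. Take $A_2$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. In neither case does any integer $\ell$ qualify, so both $L^2$-indices are zero. The two operators agree outside $[-1,1]\times S^1$, after the gauge transformation $e^{i\theta}$ on one end. But the right side of (4) is
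$$\pm\frac1{2\pi}\int A_2'\,dt\,d\theta=\pm1.\qquad\blacksquare$$

## 8. Coefficients and group actions

**Coefficients.** Theorems A, B and C(1) remain true when $D$ is twisted by a bundle of finitely generated projective Hilbert modules, with metric connection, over a unital complex $C^*$-algebra $\mathcal A$. Here $r(x)$ is the bottom of the spectrum of $R_x$, and potential bounds are understood as inequalities in $\mathcal A$.

The operators $D$ and $D_\kappa$ are regular and self-adjoint, and have the usual functional calculus and propagation properties [HPS, §§2–3]. For a state $\omega$ of $\mathcal A$, form the Hilbert space obtained from $C_c^\infty$ and the semi-inner product $\omega\langle\cdot,\cdot\rangle$. The operator $D$ is essentially self-adjoint on this space, because $(D\pm i)C_c^\infty$ is dense. Inequality (1), Kato's inequality and Section 3 do not use finite rank. They give
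$$\omega\langle D_\kappa u,D_\kappa u\rangle\ge a^2\,\omega\langle u,u\rangle$$
for smooth $u$ with compact support outside $Y$. Taking the supremum over $\omega$ gives (3) for the module norm. Sections 4, 6.1 and 6.2 use only that norm inequality, continuous functional calculus and finite propagation, so they apply unchanged.

In particular, on a complete spin manifold with $\operatorname{scal}\ge0$ and $\operatorname{scal}\not\equiv0$, a single complete conformal metric makes the Dirac operator invertible for all flat twists at once. This includes the Mishchenko bundle of the maximal group $C^*$-algebra.

**Group actions.** Suppose a discrete group acts properly and isometrically on $(M,S)$, preserving $D$, $V$, $\kappa$ and $Y$. The cutoffs $\psi_\ell$ in Lemma 4.1 are then invariant. The same proof therefore gives Theorem A for the equivariant Roe algebras.
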